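\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,geometry,lmodern}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Om{\Omega}
\newcommand\eps{\varepsilon}
\newcommand\Ho{\mathcal{H}^1}
\newcommand\U{\mathcal{U}}
\newcommand\E{\mathcal{E}}
\newcommand\Q{\mathcal{Q}}
\newcommand\cA{\mathcal{A}}
\newcommand\cL{\mathcal{L}}
\newcommand\lr{\lambda_{\mathrm{rad}}}
\newcommand\SBV{\mathrm{SBV}}
\DeclareMathOperator*{\esup}{ess\,sup}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Faber--Krahn for the magnetic Robin Laplacian]{Optimal shapes and the Faber--Krahn inequality for the magnetic Laplacian with Robin boundary conditions}
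\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the planar sets of given area that minimize the lowest eigenvalue of the Laplacian with a constant magnetic field $b>0$ and Robin parameter $\beta>0$. The disk is known to be optimal when $b=0$ (Bossel) and when $\beta=\infty$ (Erd\H{o}s). We show that an optimal open set with a ground state bounded away from zero always exists. For every field, the disk is the unique minimizer if $\beta$ is large and is not a minimizer if $\beta$ is small. The value of $\beta$ beyond which the disk is optimal is comparable to $b^2$ for weak fields, and its logarithm is comparable to $b$ for strong fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $b,\beta>0$ and write $A(x)=\frac b2(-x_2,x_1)$, $\nabla_A=\nabla-iA$. On a bounded Lipschitz open set $\Om\subset\R^2$, the magnetic eigenvalue problem with Robin boundary conditions reads
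\[\begin{cases}-\nabla_A\cdot\nabla_Au=\lambda u&\text{in }\Om,\\ \nu\cdot\nabla_Au+\beta u=0&\text{on }\partial\Om,\end{cases}\]
and its lowest eigenvalue is
\[\lambda(\Om;b,\beta)=\min_{u\in H^1(\Om;\C)\setminus\{0\}}\frac{\int_\Om|\nabla_Au|^2+\beta\int_{\partial\Om}|u|^2\,d\Ho}{\int_\Om|u|^2}.\]
This is the ground state energy of a charged particle in a cavity with a partly repulsive wall. It also governs the onset of superconductivity in a wire of cross-section $\Om$ coated with a normal metal, where $\beta^{-1}$ is the de Gennes length.

Since $\lambda(R\Om;b,\beta)=R^{-2}\lambda(\Om;R^2b,R\beta)$, we may fix the area to be $\pi$. We abbreviate $\lambda(\Om)=\lambda(\Om;b,\beta)$ and denote by $D_r$ the disk of radius $r$ centered at the origin. This paper deals with the question of whether
\begin{equation}\label{FK}
\lambda(\Om)\geq\lambda(D_1)\quad\text{for every bounded Lipschitz open set $\Om$ of area $\pi$.}
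\end{equation}
The answer depends on $(b,\beta)$, and we find the scale of the transition for both weak and strong fields.

\subsection{State of the art}

Without magnetic field, \eqref{FK} holds for all $\beta>0$. This is due to Bossel \cite{B88} in the plane and to Daners \cite{D06} in any dimension. Bucur and Giacomini \cite{BG10,BG15} extended it to arbitrary open sets by a free discontinuity approach. For stability results we refer to \cite{BFNT18} and the recent \cite{NTV26}.

With Dirichlet conditions, Erd\H{o}s \cite{E96} proved \eqref{FK} for every $b$, and a quantitative version is given in \cite{GJM24}. At the other end of the range, for $\beta\leq0$, one expects the disk to be a \emph{maximizer} in suitable classes. See \cite{FH19,CLPS24} for Neumann conditions and \cite{KL22} for negative parameters.

To our knowledge, \eqref{FK} has remained open for $b>0$ and $0<\beta<\infty$. The two classical proofs do not combine directly. Erd\H{o}s computes the magnetic flux through the level lines of $|u|$, which must be closed curves. In Bossel's argument the level lines end on the boundary.

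Our starting point is the work of Nahon \cite{N22} on higher Robin eigenvalues. Building on \cite{BG10,BL14,CK16}, he relaxes the problem to vector-valued $\SBV$ functions. By deleting the region where all components are small, he shows that a minimizer is bounded away from zero on its support. He also observes that drilling a hole at a common zero of the relevant eigenfunctions improves the domain. For the real and imaginary parts of a magnetic ground state, a common zero is a vortex. We use this idea in both directions: it gives regularity of optimal sets, and it produces the sets that beat the disk.

\subsection{Statements of the main results}

The eigenvalue of an arbitrary open set is defined in Section~\ref{SecRelax}.

\begin{theorem}\label{main1}
For all $b,\beta>0$, some bounded open set $\Om$ minimizes $\lambda$ among open sets of area at most $\pi$. Its boundary is rectifiable and has finite length, and it has a ground state $u$ with $0<\inf_\Om|u|\leq\sup_\Om|u|<\infty$.
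\end{theorem}

Adding a distant component does not increase $\lambda$, so this also solves the problem with area exactly $\pi$. The proof has three steps.
\begin{itemize}[label=\textbullet]
\item \textbf{Relaxation.} We minimize over complex-valued functions with jumps, up to magnetic translations.
\item \textbf{Non-degeneracy.} We compare $u$ with $u1_{\{|u|>s\}}$, as in \cite{N22}. That paper uses a volume penalization obtained by scaling. Dilations change the field, so we argue without it.
\item \textbf{Regularity.} A comparison on circles shows that the jump set is essentially closed. It also shows that $|u|$ is uniformly small on the boundary when $\beta$ is large.
\end{itemize}

Our principal result is the following.

\begin{theorem}\label{main2}
There is a universal constant $C_0$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Inequality \eqref{FK} holds, with equality only for disks, if
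\[b\leq1\ \text{ and }\ \beta\geq b^2,\qquad\text{or}\qquad b\geq1\ \text{ and }\ \beta\geq e^{C_0b}.\]
\item Inequality \eqref{FK} fails if
\[\beta(\beta+1)<\frac{b^2}8,\qquad\text{or}\qquad b\geq50\ \text{ and }\ \beta\leq\frac{e^{b/4}}{7\sqrt b}.\]
\end{enumerate}
\end{theorem}

Let $\beta_*(b)$ be the infimum of the numbers $\beta_0$ such that \eqref{FK} holds for all $\beta\geq\beta_0$. Then $0<\beta_*(b)<\infty$ for every $b$, and
\[\frac{b^2}9\leq\beta_*(b)\leq b^2\quad(b\leq1),\qquad\qquad \frac14\leq\liminf_{b\to\infty}\frac{\log\beta_*(b)}b\leq\limsup_{b\to\infty}\frac{\log\beta_*(b)}b\leq C_0 .\]
In a strong field, Erd\H{o}s' inequality is therefore destroyed by an exponentially small extrapolation length $\beta^{-1}$. The ideas behind Theorem~\ref{main2} are these.
\begin{itemize}[label=\textbullet]
\item A superlevel set of $|u|$ may carry less magnetic energy than a disk. We bound this loss linearly by its isoperimetric deficit.
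\item Bossel's method gains a multiple of the same deficit. For weak fields the gain exceeds the loss at every level.
\item For strong fields this is only true at low levels. For an optimal set, however, the high levels do not see the boundary, and there we use the flux argument of Erd\H{o}s.
\item A strong field admits a state with one vortex whose energy is exponentially close to that of the radial state. A hole of radius about $\beta^{-1}$ at the vortex then beats the disk.
\end{itemize}

\section{Relaxed framework}\label{SecRelax}

We refer to \cite{AFP00} for functions of bounded variation. We write $\nabla u$ for the approximate gradient, $J_u$ for the jump set, $u^\pm$ for the traces on $J_u$, and $P$ for the perimeter.

\begin{definition}
Let $\U$ be the set of $u\in L^2(\R^2;\C)$ such that $|\{u\neq0\}|<\infty$, $T(u)\in\SBV_{\rm loc}(\R^2)$ for every bounded Lipschitz map $T:\C\to\R$ vanishing near $0$, and
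\[Q(u):=\int_{\R^2}|\nabla_Au|^2+\beta\int_{J_u}\big(|u^+|^2+|u^-|^2\big)\,d\Ho<\infty.\]
For an open set $\Om$ of finite area, $\lambda(\Om)$ is the infimum of $Q(u)/\|u\|_2^2$ over the nonzero $u\in\U$ that vanish a.e.\ outside $\Om$ and satisfy $\Ho(J_u\setminus\partial\Om)=0$. We set
\[\ell=\inf\big\{Q(u):u\in\U,\ \|u\|_2=1,\ |\{u\neq0\}|\leq\pi\big\},\qquad \Q(u)=Q(u)-\ell\|u\|_2^2,\]
and call a function that attains $\ell$ a \emph{relaxed minimizer}.
\end{definition}

On bounded Lipschitz sets this is the eigenvalue of the introduction. Note that $\Q(v)\geq0$ whenever $|\{v\neq0\}|\leq\pi$, and that $\ell\leq6+b^2/4$, as one sees by testing with the first Dirichlet eigenfunction of $D_1$. The form $Q$ is invariant under the magnetic translations $u\mapsto e^{-iA(y)\cdot x}u(x+y)$.

Throughout, $C$ denotes constants depending only on $(b,\beta)$. \emph{When $\beta\geq1$ they are at most $c(1+b)^c$, with $c$ universal.}

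On $\{u\neq0\}$ we write $u=\rho e^{i\vartheta}$ and $W=A-\nabla\vartheta$, so that
\[|\nabla_Au|^2=|\nabla\rho|^2+\rho^2|W|^2 .\]
Let $\E$ be the form $Q$ with $A$ replaced by $0$, so that $\E(\rho)\leq Q(u)$. The embedding $BV(\R^2)\subset L^2(\R^2)$, applied to $w^2$, gives
\begin{equation}\label{Sob}
\|w\|_4^2\leq\max(1,\beta^{-1})\,\E(w)\qquad\text{if $w\geq0$ and $|\{w\neq0\}|\leq\pi$.}
\end{equation}

The next statement is \cite[Theorem 2]{BG10}, in the vectorial form of \cite[Section 2]{N22}, applied on bounded sets, where $A$ is bounded.

\begin{proposition}\label{compact}
If $u_j\in\U$ and $\|u_j\|_2+Q(u_j)+|\{u_j\neq0\}|$ is bounded, then a subsequence converges in $L^2_{\rm loc}$ to some $u\in\U$, and $Q(u)\leq\liminf Q(u_j)$ along this subsequence.
\end{proposition}

Finally, let $\Lambda(r)$ be the lowest magnetic Dirichlet eigenvalue of $D_r$. By \cite{E96}, it has a radial ground state, and
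\begin{equation}\label{Erdos}
\int|\nabla_Av|^2\geq\Lambda(r)\int|v|^2\qquad\text{if $v\in H^1(\R^2;\C)$ has bounded support and $|\{v\neq0\}|\leq\pi r^2$.}
\end{equation}
The result of \cite{E96} concerns $H^1_0$ of a domain. It extends to \eqref{Erdos} because the quasi-open set $\{v\neq0\}$ lies in open sets of almost the same area.

\section{Optimal shapes}

\subsection{A priori estimates}

\begin{proposition}\label{apriori}
Let $u$ be a relaxed minimizer. Then $\|u\|_\infty\leq C$, and for every center and almost every radius $r$, the corresponding disk $B$ satisfies
\begin{equation}\label{maxp}
\esup_B|u|\leq\esup_{\partial B}|u|+C\sqrt r .
\end{equation}
Moreover there is $\delta>0$ such that $|u|\geq\delta$ a.e.\ on $\{u\neq0\}$.
\end{proposition}

\begin{proof}
\emph{Upper bounds.} Take either $B=\R^2$ and $s_0=0$, or a disk $B$ and $s_0=\esup_{\partial B}\rho$. For $s>s_0$ put $w=(\rho-s)_+1_B$. The function $(\rho-\eps w)u/\rho$ has no new jump and the same support as $u$. Expanding $\Q\geq0$ to first order in $\eps>0$ gives $\E(w)\leq\ell\int\rho w$.

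Let $\mu(s)=|\{w>0\}|$. By \eqref{Sob}, $\|w\|_4^2\leq C\|\rho\|_4\|w\|_4\,\mu^{1/2}$ and $\|\rho\|_4\leq C$. Hence $g(s):=\int w\leq C\mu(s)^{5/4}$. Since $g'=-\mu$, we have $(g^{1/5})'\leq-1/C$ as long as $g>0$. Thus
\[\esup_B\rho\leq s_0+C\,|B\cap\{\rho>0\}|^{1/4},\]
which gives both upper bounds.

\emph{Lower bound.} In this step the constants $C'$ may depend on $u$. Set
\[w_s=\rho1_{\{\rho\leq s\}},\qquad m(s)=|\{0<\rho\leq s\}|,\qquad p(s)=\Ho(\partial^*\{\rho>s\}\setminus J_u).\]
For a.e.\ $s$, the inequality $\Q(u1_{\{\rho>s\}})\geq0=\Q(u)$ yields
\[\E(w_s)\leq2\beta s^2p(s)+\ell\int w_s^2 .\]
By \eqref{Sob} the last term is at most $Cm(s)^{1/2}\E(w_s)$, and $m(s)\to0$ as $s\to0$. So for a.e.\ small $s$,
\begin{equation}\label{cut}
\|w_s\|_4^2+\|\nabla w_s\|_2^2\leq C's^2p(s).
\end{equation}
Let $f(s)=\int_0^s\tau p(\tau)\,d\tau$. The coarea formula and \eqref{cut} give
\[f(s)=\int w_s|\nabla w_s|\leq m(s)^{1/4}\|w_s\|_4\|\nabla w_s\|_2\leq C'm(s)^{1/4}sf'(s).\]
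For small $s$ the right-hand side is at most $sf'(s)/3$, so $f(s)=O(s^3)$.

Suppose that $w_s\neq0$ for all $s>0$. Then $p(s)>0$ for a.e.\ small $s$, by \eqref{cut}. Fix a small $t$ and let $g(s)=\int_t^sp$ for $t<s<2t$. Then
\[0<g(s)=\int_{\{t<\rho\leq s\}}|\nabla\rho|\leq t^{-2}\|w_s\|_4^2\,\|\nabla w_s\|_2\leq C't\,g'(s)^{3/2}.\]
Integrating the resulting lower bound on $(g^{1/3})'$ gives $g(2t)\geq t/C'$. Hence $f(2t)\geq t^2/C'$ for all small $t$, which contradicts $f(s)=O(s^3)$.
\end{proof}

In particular $\Ho(J_u)\leq\ell/(\beta\delta^2)$, and $u\in\SBV_{\rm loc}$.

\subsection{Existence of a relaxed minimizer}

\begin{lemma}\label{conc}
Let $u\in\U$ satisfy $\|u\|_2=1$, $|\{u\neq0\}|\leq\pi$ and $Q(u)\leq\ell+1$. Then there is a unit square $S$ with $\|u\|_{L^2(S)}\geq1/C$ and $|S\cap\{u\neq0\}|\geq1/C$.
\end{lemma}

\begin{proof}
Tile the plane by unit squares. The embedding $BV(S)\subset L^2(S)$, applied to $\rho^2$, gives $\sum_S\|\rho\|_{L^4(S)}^2\leq C$. By H\"older's inequality,
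\[\pi^{-1/2}\leq\int\rho^3\leq\sum_S\|\rho\|_{L^2(S)}\|\rho\|_{L^4(S)}^2\leq C\sup_S\|\rho\|_{L^2(S)} .\]
The second assertion follows from the first and from $\|\rho\|_4\leq C$.
\end{proof}

\begin{proposition}\label{existence}
A relaxed minimizer exists.
\end{proposition}

\begin{proof}
Let $(u_j)$ be a minimizing sequence. By Lemma~\ref{conc} and Proposition~\ref{compact}, after magnetic translations and extraction it converges in $L^2_{\rm loc}$ to some $u\neq0$ with $|\{u\neq0\}|\leq\pi$. Choose smooth real functions with $\chi^2+\tilde\chi^2=1$, $\chi=1$ on $D_L$, $\chi=0$ outside $D_{2L}$, and gradients of size $O(1/L)$. Then
\[\Q(\chi u_j)+\Q(\tilde\chi u_j)\leq\Q(u_j)+CL^{-2},\qquad \Q(\tilde\chi u_j)\geq0 .\]
Letting $j\to\infty$ gives $\Q(\chi u)\leq CL^{-2}$. Letting $L\to\infty$ gives $\Q(u)\leq0$, so $u/\|u\|_2$ is a relaxed minimizer.
\end{proof}

\subsection{Regularity of minimizers}

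Let $u$ be a relaxed minimizer. When we study $u$ near a point, we move that point to the origin by a magnetic translation and write
\[e(v,r)=\int_{D_r}|\nabla v|^2+\beta\int_{J_v\cap D_r}\big(|v^+|^2+|v^-|^2\big)\,d\Ho .\]
If $r\leq1$, $|v|\leq C$ and $e(v,r)\leq C$, then replacing $\nabla$ by $\nabla_A$ changes $e(v,r)$ by at most $Cr^2$, because $|A|\leq br/2$ on $D_r$.

\begin{lemma}\label{quasi}
There is $r_0\geq1/C$ with the following property. Let $r\leq r_0$, and let $v\in\U$ satisfy $v=u$ outside $D_r$, $|v|\leq\|u\|_\infty$ and $\Ho((J_u\cup J_v)\cap\partial D_r)=0$. Then $e(u,r)\leq e(v,r)+Cr^2$.
\end{lemma}

\begin{proof}
We may assume $e(v,r)\leq e(u,r)$. Then $Q(v)\leq C$ and $\Q(v)\leq e(v,r)-e(u,r)+Cr^2$. It remains to prove $\Q(v)\geq-Cr^2$, which is invariant under magnetic translations. By Lemma~\ref{conc} we may now assume $\eta:=|D_1\cap\{u\neq0\}|\geq1/C$.

Take a smooth radial function $F$ of integral zero, supported in $D_C$, with $F=1$ on $D_1$ and $-\eta/(4\pi)\leq F\leq1$. The radial field $X$ with $\operatorname{div}X=F$ is supported in $D_C$, and $\|X\|_{C^1}\leq C$. For $r\leq1/C$ we have $\int_{\{v\neq0\}}F\geq\eta/2$. Put $\eps=4\pi r^2/\eta$ and $\Phi=\mathrm{id}-\eps X$. Then, for $r\leq1/C$,
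\[|\Phi(\{v\neq0\})|\leq\pi+\pi r^2-\eps\eta/2+C\eps^2\leq\pi .\]
Since $|A|\leq C$ on $D_C$, a change of variables gives $0\leq\Q(v\circ\Phi^{-1})\leq\Q(v)+C\eps$.
\end{proof}

The monotonicity argument below is the planar form of the one in \cite{BL14}. We keep track of $\beta$ and of the size of the traces.

\begin{proposition}\label{regularity}
There is a bounded open set $\Om$ such that $u=0$ a.e.\ outside $\Om$, $u$ is smooth with $|u|\geq\delta$ in $\Om$, and $\partial\Om$ coincides with $J_u$ up to an $\Ho$-null set. If $\beta\geq1$, then
\begin{equation}\label{small}
|u^\pm|\leq C\beta^{-1/100}\qquad\Ho\text{-a.e.\ on }J_u .
\end{equation}
\end{proposition}

\begin{proof}
Write $e(r)=e(u,r)$. For a.e.\ $r$, the restriction of $u$ to $\partial D_r$ is piecewise $H^1$, and by slicing and the coarea formula
\[e'(r)\geq\int_{\partial D_r}|\partial_\tau u|^2+\beta\sum_{J_u\cap\partial D_r}\big(|u^+|^2+|u^-|^2\big).\]
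Let $r\leq r_0$. If the circle carries no jump, Lemma~\ref{quasi} applied to the harmonic extension gives
\begin{equation}\label{good}
e(r)\leq re'(r)+Cr^2 .
\end{equation}
If it carries a jump, we integrate along an arc that starts at a jump and contains no other. This gives
\begin{equation}\label{bad}
\sup_{\partial D_r}|u|^2\leq\big(2\beta^{-1}+4\pi r\big)e'(r).
\end{equation}

\emph{Density estimate.} Suppose the origin is a jump point, put $\tau=\max|u^\pm(0)|$, and assume $\liminf_{r\to0}e(r)/r\geq2\beta\tau^2$. This holds at $\Ho$-a.e.\ point of $J_u$. Let
\[r_1=\min(\beta^{-1},\tau^2/C,r_0),\qquad\kappa=\beta\tau^2/60 .\]
For a.e.\ $r<r_1$, \eqref{maxp} gives $\sup_{\partial D_r}|u|\geq\tau/2$. So either \eqref{good} holds, or $e'(r)\geq\kappa$ by \eqref{bad}. In both cases $(e/r)'\geq-C$ wherever $e/r<\kappa$. The singular part of the derivative of $e$ is nonnegative. Hence $\min(e(r)/r,\kappa)+Cr$ is nondecreasing, and
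\begin{equation}\label{density}
e(r)\geq\kappa r-Cr^2\qquad(0<r\leq r_1).
\end{equation}

\emph{The open set.} Let $\omega$ be the finite measure $|\nabla_Au|^2dx+\beta(|u^+|^2+|u^-|^2)\Ho|_{J_u}$, and let $K$ be the support of $\Ho|_{J_u}$. We have $\tau\geq\delta$ at jump points. By \eqref{density} and approximation, there is $c'>0$ such that every disk of radius $r\leq c'$ centered on $K$ has $\omega$-measure at least $c'r$. In particular $K$ is compact. At $\Ho$-a.e.\ point outside $J_u$ this measure is $o(r)$, by \cite[Theorem 2.56]{AFP00}. Hence $\Ho(K\setminus J_u)=0$.

Outside $K$ we have $u\in H^1_{\rm loc}$, and $|u|$ takes no value in $(0,\delta)$. On each component of $\R^2\setminus K$, either $u=0$ or $|u|\geq\delta$. Let $\Om$ be the union of the components of the second kind. It is bounded and $\partial\Om=K$. In $\Om$ the function $u$ solves $-\nabla_A\cdot\nabla_Au=\ell u$, so it is smooth.

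\emph{Proof of \eqref{small}.} We may assume $\beta^{-1}<r_0$, since otherwise \eqref{small}follows from $\|u\|_\infty\leq C$. Let $\beta^{-1}\leq r\leq r_0$. On a circle that carries a jump, we apply Lemma~\ref{quasi} to $v(x)=\frac{|x|}ru(rx/|x|)$. By \eqref{bad},
\[e(v,r)\leq\frac r2e'(r)+\pi\sup_{\partial D_r}|u|^2\leq50\,re'(r).\]
Together with \eqref{good}, this gives $e\leq50re'+Cr^2$ a.e.\ on $[\beta^{-1},r_0]$. Thus $r^{-1/50}(e+Cr^2)$ is nondecreasing there, and $e(\beta^{-1})\leq C\beta^{-1/50}$. Now either $\tau^2\leq C\beta^{-1}$, or $r_1=\beta^{-1}$ and \eqref{density} gives $\tau^2/60\leq e(\beta^{-1})+C\beta^{-2}$. Both cases imply \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Take $u$ from Proposition~\ref{existence} and $\Om$ from Proposition~\ref{regularity}. Then $|\Om|\leq\pi$ and $\lambda(\Om)\leq Q(u)=\ell$, while every open set of area at most $\pi$ has eigenvalue at least $\ell$. The other assertions are contained in Propositions~\ref{apriori} and~\ref{regularity}.
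\end{proof}

\section{The disk}

\subsection{The radial solution and a geometric lemma}

Let $\lr\geq\lambda(D_1)$ be the lowest eigenvalue of $D_1$ among radial functions, with eigenfunction $U(s)>0$. Note that $\lr<\Lambda(1)\leq 6+b^2/4$. The function $\phi=-U'/U$ satisfies
\begin{equation}\label{ric}
(s\phi)'=s\Big(\lr+\phi^2-\frac{b^2s^2}4\Big),\qquad\phi(0)=0,\quad\phi(1)=\beta .
\end{equation}

\begin{lemma}\label{radial}
\begin{enumerate}[label=(\alph*)]
\item The function $\phi$ is positive on $(0,1]$, and $\lr-b$ has the sign of $\beta-b/2$.
\item If $\beta\geq b/2$, then $\phi$ is strictly increasing and $\phi(s)\geq bs/2$.
\item If $b\leq1$ and $\beta\geq b^2$, then $\phi$ is strictly increasing and $\phi(s)\geq b^2s^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $k=\phi/s$ is smooth, with $k(0)=\lr/2$, $k(1)=\beta$ and
\[sk'+2k=\lr+s^2(k^2-b^2/4).\]
We can read this as a linear equation for $k\pm b/2$ with source $\lr\pm b$. So $k\pm b/2$ has the sign of $\lr\pm b$. Differentiating gives $sk''+(3-2s^2k)k'=2s(k^2-b^2/4)$, so $k'$ has the sign of $\lr-b$ on $(0,1]$. This proves (a) and (b).

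For (c), suppose first that $\beta<b/2$. Then $\lr/2\geq k\geq\beta\geq b^2$, and
\[\phi'=\lr-k+s^2(k^2-b^2/4)\geq\lr/2-b^2/4>0 .\]
Suppose next that $\beta\geq b/2$ and that $k(s_1)<b^2s_1^2$ for some $s_1$. Since $2k\geq\lr$, we have $sk'\leq k$ as long as $k\leq1$. Hence $k(s)\leq k(s_1)s/s_1<b^2$ up to $s=1$, which contradicts $\beta\geq b^2$.
\end{proof}

We have $\int_{D_r}|A|^2=\frac\pi8b^2r^4$. The next lemma bounds how much another set can save. It uses parallel curves, as Payne and Weinberger did in \cite{PW61}, and two known facts.

The first is due to Sz.-Nagy and Hartman \cite{SN59,H64}. Let $G$ be a finite union of smooth Jordan domains with disjoint closures, and let $d=\operatorname{dist}(\cdot,G^c)$. For a.e.\ $s\in(0,\max d)$, the set $\{d=s\}$ is a finite union of piecewise smooth closed curves bounding $\{d>s\}$, of total length at most $P(G)-2\pi s$.

The second is the ball construction of Jerrard and Sandier \cite{J99,S98}; see \cite[Chapter 4]{SS07}. Consider finitely many closed disks whose radii sum to $R$, and let $K>1$. They can be covered by disjoint closed disks $B_j$ whose radii sum to at most $KR$, with the following property. Any smooth $\mathbb S^1$-valued map on $B_j$ minus the initial disks, of degree $n_j$ on $\partial B_j$, has Dirichlet integral at least $2\pi|n_j|\log K$.

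\begin{lemma}\label{geom}
Let $E$ be a bounded smooth open set of area $\pi r^2\leq\pi$. Let $v=e^{i\vartheta}\in C^\infty(\overline E;\mathbb S^1)$, where $\vartheta$ may be multivalued, and let $W=A-\nabla\vartheta$. Then
\[\int_E|W|^2\geq\frac\pi8b^2r^4-c_b\,b^2r^3\big(P(E)-2\pi r\big),\]
where $c_b=\pi e^{2b}$. If $b\leq1$, one may take $c_b=\pi/4$.
\end{lemma}

\begin{proof}
We may assume $P(E)<4\pi r$, since otherwise the right-hand side is negative. Let $G$ be the union of the regions enclosed by the outermost boundary curves of $E$. Write $P(G)=2\pi a$, so that $r\leq a\leq2r$, and let $P_1=P(E)-2\pi a$ be the total length of the other boundary curves. We call the closed regions bounded by these curves \emph{holes}. They cover $G\setminus E$, and their diameters sum to at most $P_1/2$.

Choose $s_0\geq0$ with $|\{d>s_0\}|=\pi r^2$, and let $s_1=\max d-s_0\leq r$. For $0<s<s_1$, let $\gamma_s=\{d=s_0+s\}$, let $\cL(s)$ be its length, and let $\cA(s)=|\{d>s_0+s\}|$. Then $\cA'=-\cL$ and $2\sqrt{\pi\cA}\leq\cL\leq2\pi(a-s)$. Hence
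\begin{equation}\label{AL}
\cA/\cL\leq r/2,\qquad\cA^2/\cL\leq\pi r^3/2,
\end{equation}
and $\cA(s)\geq\pi x$, where $x=(a-s)^2-(a^2-r^2)$. Changing variables from $s$ to $x$,
\begin{equation}\label{web}
\int_0^{s_1}\frac{\cA^2}{\cL}\,ds\geq\frac\pi4\int_0^{r^2}\frac{x^2\,dx}{x+a^2-r^2}\geq\frac\pi8r^4-\frac\pi4r^2(a^2-r^2)\geq\frac\pi8r^4-\frac38r^3(2\pi a-2\pi r).
\end{equation}
If $\gamma_s$ avoids the holes, the circulation of $W$ along $\gamma_s$ is $b\cA(s)-2\pi n(s)$, where $n(s)$ is the total degree of $v$ on $\gamma_s$.

\emph{The case $b\leq1$.} Here $b\cA\leq\pi$, so the circulation has modulus at least $b\cA$. By Cauchy--Schwarz, $\int_{\gamma_s}|W|^2\geq b^2\cA^2/\cL$. The set of $s$ for which $\gamma_s$ meets a hole has measure at most $P_1/2$. By \eqref{AL}, discarding these values costs at most $\frac\pi4b^2r^3P_1$. We conclude by the coarea formula and \eqref{web}.

\emph{The general case.} Cover the holes by disks of total radius at most $P_1/2$, and apply the ball construction with $K=e^{2b}$. Let $x_j$ and $r_j$ be the center and radius of $B_j$. Set $N=\sum|n_j|$, where the sum runs over the disks contained in $G$. For such a disk $r_j\leq2r$, and with $v_j=ve^{-iA(x_j)\cdot x}$ we have $|W|^2\geq\frac12|\nabla v_j|^2-|A-A(x_j)|^2$. Therefore
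\[\sum_{B_j\subset G}\int_{B_j\cap E}|W|^2\geq\pi N\log K-\frac\pi8b^2\sum_{B_j\subset G}r_j^4\geq2\pi bN-\frac\pi2Kb^2r^3P_1 .\]
Outside a set of values $s$ of measure at most $KP_1$, the curve $\gamma_s$ meets no $B_j$. For such $s$ we have $|n(s)|\leq N$, and so
\[\int_{\gamma_s}|W|^2\geq b^2\cA^2/\cL-4\pi bN\cA/\cL .\]
By \eqref{AL}, these curves contribute at least
\[b^2\int_0^{s_1}\frac{\cA^2}{\cL}\,ds-\frac\pi2Kb^2r^3P_1-2\pi bN .\]
The two contributions come from disjoint regions. When we add them the terms in $N$ cancel, and \eqref{web} finishes the proof.
\end{proof}

\subsection{The level set inequality and the main result}

In this subsection, $(\Om,u)$ is one of the following:
\begin{itemize}[label=\textbullet]
\item a bounded Lipschitz open set of area $\pi$, with a ground state extended by zero;
\item a relaxed minimizer $u$, with the set $\Om$ of Proposition~\ref{regularity}.
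\end{itemize}
In both cases $u$ is smooth in $\Om$. At $\Ho$-a.e.\ point of $\partial\Om$, it either jumps or has approximate limit zero. For $t>0$ we set $\Om_t=\{x\in\Om:\rho(x)>t\}$, and we define $r(t)$, $p(t)$, $q(t)$ by
\[|\Om_t|=\pi r(t)^2,\qquad p(t)=\Ho(\Om\cap\{\rho=t\}),\qquad q(t)=\int_{J_u}\big(1_{\{|u^+|>t\}}+1_{\{|u^-|>t\}}\big)\,d\Ho .\]
Let $\Gamma(t)$ be the length of the part of $\partial\Om_t$ where $\Om_t$ has density one. For a.e.\ $t$,
\begin{equation}\label{per}
2\pi r(t)\leq P(\Om_t)\leq P(\Om_t)+\Gamma(t)\leq p(t)+q(t).
\end{equation}
In the Lipschitz case, $\Gamma(t)=0$ for a.e.\ $t$ by Sard's theorem.

By \cite{GHL23}, there are smooth sets $E_j\Subset\Om_t$ that converge to $\Om_t$ in measure and satisfy $\limsup P(E_j)\leq P(\Om_t)+C_1\Gamma(t)$. Here $C_1\geq1$ is universal. Applying Lemma~\ref{geom} to $u/\rho$ on $E_j$, we obtain for a.e.\ $t$
\begin{equation}\label{geom2}
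\int_{\Om_t}|W|^2\geq\frac\pi8b^2r^4-C_1c_b\,b^2r^3(p+q-2\pi r).
\end{equation}
In the Lipschitz case $C_1$ may be replaced by $1$.

\begin{proposition}\label{levels}
Let $t_0=\infty$. Alternatively, assume $\beta\geq b/2$ and let $t_0>0$ be such that $|u^\pm|\leq t_0$ a.e.\ on $J_u$. Then
\[Q(u)-\lr\int\rho^2\geq\int_0^{t_0}2t\,H(t)\,dt,\]
where, with $r=r(t)$,
\[H(t)=\phi(r)\,(p+q-2\pi r)+(\beta-\phi(r))\,q+\int_{\Om_t}|W|^2-\frac\pi8b^2r^4 .\]
\end{proposition}

\begin{proof}
On $\{\rho>0\}$, define $\sigma\geq0$ by
\[\pi\sigma(x)^2=|\{\rho>\rho(x)\}|+|\{y:\rho(y)=\rho(x),\ y_1<x_1\}| .\]
On $\Om_t$, the function $\sigma$ has the same distribution as $|x|$ on $D_{r(t)}$. Moreover $\sigma=r(t)$ on $\{\rho=t\}$ for all but countably many $t$. Put $\varphi=\phi(\sigma)$ and $w=b\sigma/2$. By \eqref{ric},
\begin{equation}\label{id}
\int_0^\infty2t\cdot2\pi r\phi(r)\,dt=\int_0^\infty2t\int_{\Om_t}(\lr+\varphi^2-w^2)\,dx\,dt=\int\rho^2(\lr+\varphi^2-w^2).
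\end{equation}

\emph{Low levels.} The boundary term of $Q(u)$ equals $\beta\int_0^{t_0}2tq\,dt$. We use $|\nabla\rho|^2\geq2\varphi\rho|\nabla\rho|-\varphi^2\rho^2$, the coarea formula and the layer cake formula. This gives
\begin{multline}\label{low}
\int_{\{\rho\leq t_0\}}|\nabla\rho|^2+\int\min(\rho,t_0)^2|W|^2+\beta\int_0^{t_0}2tq\,dt\\
\geq\int_0^{t_0}2t\big(H+2\pi r\phi(r)\big)dt+\int\min(\rho,t_0)^2w^2-\int_{\{\rho\leq t_0\}}\varphi^2\rho^2 .
\end{multline}
If $t_0=\infty$, this and \eqref{id} prove the claim.

\emph{High levels.} Let $h$ be bounded, nondecreasing and Lipschitz, with $h=0$ on $[0,t_0]$. The function $v=h(\rho)u/\rho$ has no jump, so it belongs to $H^1(\R^2)$. The two components of $\nabla_A$ have commutator $-ib$, whence
\[b\int h(\rho)^2=2\Big|\operatorname{Im}\int\overline{(\nabla_Av)_1}\,(\nabla_Av)_2\Big|\leq\int(h^2)'(\rho)\,|\nabla\rho|\,|W| .\]
Take $h=\min((\,\cdot-t)_+,\eta)$, apply the coarea formula, divide by $\eta^2$ and let $\eta\to0$. Together with \eqref{per} this gives, for a.e.\ $t>t_0$,
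\begin{equation}\label{flux}
\int_{\{\rho=t\}}|W|\,d\Ho\geq b\pi r^2,\qquad p(t)\geq2\pi r .
\end{equation}
On $\Om_{t_0}$, set $g=|\nabla\rho|/\rho$ and $\theta=w/\varphi$. By Lemma~\ref{radial}(b), $0\leq\theta\leq1$. Consider the inequalities
\[|W|^2+\theta^2g^2\geq2\theta|W|g,\qquad\theta^2g^2\geq2\theta wg-w^2,\qquad g^2\geq2\varphi g-\varphi^2 .\]
Multiply them by $\rho^2-t_0^2$, $t_0^2$ and $(1-\theta^2)\rho^2$ respectively, and add:
\begin{multline*}
|\nabla\rho|^2+(\rho^2-t_0^2)|W|^2\geq2g\big[(\rho^2-t_0^2)\theta|W|+t_0^2\theta w+(1-\theta^2)\varphi\rho^2\big]\\
+(\rho^2-t_0^2)w^2-\varphi^2\rho^2 .
\end{multline*}
On $\{\rho=t\}$ we have $b\pi r^2=2\pi rw$ and $\theta w+(1-\theta^2)\varphi=\phi(r)$. By \eqref{flux}, the integral of the bracket over $\{\rho=t\}$ is therefore at least $2\pi r\phi(r)t^2$. Hence
\[\int_{\Om_{t_0}}\Big(|\nabla\rho|^2+(\rho^2-t_0^2)|W|^2\Big)\geq\int_{t_0}^\infty2t\cdot2\pi r\phi(r)\,dt+\int_{\Om_{t_0}}\Big((\rho^2-t_0^2)w^2-\varphi^2\rho^2\Big).\]
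Add this to \eqref{low} and use \eqref{id}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(i)]
\emph{Weak fields.} Let $b\leq1$ and $\beta\geq b^2$, and let $u$ be a ground state of a Lipschitz set $\Om$ of area $\pi$. Take $t_0=\infty$. By \eqref{geom2} with constant $\pi/4$ and by Lemma~\ref{radial}(c), for a.e.\ $t<t_0$ with $r(t)>0$ we have
\begin{equation}\label{pos}
H(t)\geq c(t)\,(p+q-2\pi r)+(\beta-\phi(r))\,q\geq0,\qquad c(t)>0,
\end{equation}
where $c(t)=(1-\pi/4)b^2r^3$. Thus $\lambda(\Om)\geq\lr\geq\lambda(D_1)$.

\emph{Strong fields.} Let $b\geq1$ and $\beta\geq e^{C_0b}$, where $C_0$ will be chosen large. Let $u$ be a relaxed minimizer, and let $t_0=C\beta^{-1/100}$ be the bound in \eqref{small}. We first show that $r_*=r(t_0)$ is close to $1$.

The function $v=(\rho-t_0)_+u/\rho$ lies in $H^1(\R^2)$. It satisfies $\|\nabla_Av\|_2^2\leq\ell\leq\Lambda(1)$ and $\|v\|_2\geq1-\sqrt\pi\,t_0$. By \eqref{Erdos},
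\begin{equation}\label{upper}
\Lambda(r_*)\leq\Lambda(1)+Ct_0 .
\end{equation}
Writing radial functions as $e^{-bs^2/4}f(s)$, we find
\[\mu_r:=\Lambda(r)-b=\min_{f(r)=0}\frac{\int_0^rf'^2e^{-bs^2/2}s\,ds}{\int_0^rf^2e^{-bs^2/2}s\,ds}.\]
In particular $\mu_1\geq e^{-b/2}$. The positive minimizer $f$ is decreasing, so for $r\leq1$ the function $\tilde f(s)=f(rs)$ satisfies
\[-\tilde f''-(s^{-1}-bs)\tilde f'=r^2\mu_r\tilde f+b(1-r^2)s\tilde f'\leq r^2\mu_r\tilde f .\]
Testing with $\tilde f$ gives $\mu_1\leq r^2\mu_r$. Hence $\Lambda(r)-\Lambda(1)\geq(1-r)e^{-b/2}$, and \eqref{upper} yields
\[1-r_*\leq Ce^{b/2}\beta^{-1/100}.\]
By \eqref{ric} we have $\phi'\leq\lr+\phi^2$, and therefore
\[\frac1{1+\phi(r_*)}\leq\frac1{1+\beta}+(1+\lr)(1-r_*)\leq Ce^{b/2}\beta^{-1/100}.\]
Recall that $C$ grows at most polynomially in $b$. So there is a universal $C_0$ for which $\phi(r_*)>C_1\pi b^2e^{2b}$. Since $\phi$ is increasing and $r(t)\geq r_*$ for $t<t_0$, \eqref{geom2} gives \eqref{pos} again. By Proposition~\ref{levels}, $\ell\geq\lr$. Thus $\lambda(\Om)\geq\lr\geq\lambda(D_1)$ for every open set $\Om$ of area $\pi$.

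\emph{Equality.} In both regimes, taking $\Om=D_1$ shows that $\lambda(D_1)=\lr$. Let $\Om$ be a Lipschitz set of area $\pi$ with $\lambda(\Om)=\lr$, and let $u$ be a normalized ground state. In the second regime $u$ is a relaxed minimizer. So in both regimes \eqref{pos} applies to $u$, and $H=0$ a.e.\ on $(0,t_0)$.

The function $q$ does not vanish identically. Otherwise $u\in H^1(\R^2)$, and \eqref{Erdos} would give $\lr\geq\Lambda(1)$. So there is a level $t<t_0$ at which \eqref{per} and \eqref{pos} hold, $q(t)>0$ and $H(t)=0$. At this level $\phi(r(t))=\beta$, so $r(t)=1$, and $P(\Om_t)=2\pi$. Thus $\Om_t$ is, up to a null set, a disk of area $\pi$ contained in $\Om$. Hence $\Om$ is a disk.
\end{proof}

\subsection{When the disk is not optimal}

\begin{proof}[Proof of Theorem~\ref{main2}(ii)]
It is enough to find an annulus or a disk of area less than $\pi$ whose eigenvalue is smaller than $\lambda(D_1)$. We then add a distant disk to restore the area.

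In polar coordinates $(s,\alpha)$, the disk $D_1$ has a ground state $u=f(s)e^{im\alpha}$, with $f>0$ on $(0,1]$ and $f(s)\sim cs^{|m|}$ at $0$. Suppose $m\neq0$. The restriction $v$ of $u$ to $\{\eps<s<1\}$ satisfies, by Green's formula,
\[Q(v)-\lambda(D_1)\|v\|_2^2=2\pi\eps f(\eps)\big(\beta f(\eps)-f'(\eps)\big),\]
which is negative for small $\eps$. So we may assume from now on that $\lambda(D_1)=\lr$.

\emph{First condition.} Testing with a constant gives $\lr\leq2\beta+b^2/8$. By \eqref{ric},
\[\phi'(1)=\lr+\beta^2-\beta-b^2/4\leq\beta(\beta+1)-b^2/8<0 .\]
Hence $\phi(s)>\beta$ for $s<1$ close to $1$. The restriction $v$ of $U$ to $D_s$ then satisfies
\[Q(v)-\lr\|v\|_2^2=2\pi sU(s)^2(\beta-\phi(s))<0 .\]

\emph{Second condition.} Let $\beta'=\max(\beta,b/2)$ and $\eps=1/(2\beta')$. On the annulus $\{\eps<s<1\}$ we take
\[v=se^{-bs^2/4}e^{i\alpha}\chi(s).\]
Here $\chi=1$ on $[\eps,\frac12]$, $\chi(1)=0$, and $\chi'$ is proportional to $s^{-3}e^{bs^2/2}$ on $[\frac12,1]$. The function $se^{-bs^2/4}e^{i\alpha}$ solves the eigenvalue equation with eigenvalue $b$. Since $\beta\leq\beta'$, Green's formula gives
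\begin{align*}
Q(v)-b\|v\|_2^2&\leq2\pi\Big(\int_{1/2}^1s^{-3}e^{bs^2/2}ds\Big)^{-1}+2\pi\eps^3e^{-b\eps^2/2}\Big(\beta'-\frac1\eps+\frac{b\eps}2\Big)\\
&\leq4\pi be^{-b/2}-\frac{\pi}{11\beta'^2}.
\end{align*}
In the last line we used $s^{-3}\geq s$, $b\eps/2\leq\beta'/2$ and $b\eps^2/2\leq1/4$.

If $b/2\leq\beta\leq e^{b/4}/(7\sqrt b)$, the right-hand side is negative. The annulus then has eigenvalue less than $b$, while $\lr\geq b$ by Lemma~\ref{radial}(a).

If $\beta<b/2$, we use $\|v\|_2^2\leq4\pi/b^2$ to see that the annulus has eigenvalue at most $b-\frac1{11}+b^3e^{-b/2}$. On the other hand, Green's formula for $U$ and $e^{-bs^2/4}$ reads
\[(b-\lr)\int_0^1Ue^{-bs^2/4}s\,ds=(b/2-\beta)\,U(1)\,e^{-b/4}.\]
Since $U\geq U(1)$ by Lemma~\ref{radial}(a), this gives $\lr\geq b-\frac12b^2e^{-b/4}$. For $b\geq50$ we have $b^3e^{-b/2}+\frac12b^2e^{-b/4}<\frac1{11}$, so the annulus again beats the disk.
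\end{proof}

\subsection{Discussion}

The counterexamples can be made connected. It suffices to join the two components by a channel of width $\eta$ and to bring the test function to zero along a length $\sqrt\eta$ of the channel. This changes the Rayleigh quotient by $O(\sqrt\eta)$.

The exponential obstruction, however, uses a hole. We do not know whether \eqref{FK}, restricted to simply connected sets, holds for much smaller values of $\beta$. Theorem~\ref{main2} also does not give the exact value of $\beta_*(b)$, and we have not shown that \eqref{FK} fails for every $\beta<\beta_*(b)$. Our constant $C_0$ is large, mainly because of the exponent in \eqref{small}. The annulus above suggests that $b^{-1}\log\beta_*(b)$ tends to $1/4$.

\end{document}
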